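\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cEnd}{\mathcal{E}\mathrm{nd}}
\newcommand{\cHom}{\mathcal{H}\mathrm{om}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Higgs}{\mathrm{Higgs}}
\DeclareMathOperator{\Spd}{Spd}
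\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Fibres of the Hitchin Map on the Fargues--Fontaine Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every fibre of the Hitchin map for $\cO(d)$-twisted Higgs bundles of rank $n$ on the Fargues--Fontaine curve has dimension $dn(n-1)/2$. More precisely, the Higgs bundles whose generic fibre lies in a given conjugacy class form a family of dimension $d/2$ times the dimension of that class. The spectral curve is arbitrary, and no stability condition is imposed. We also determine which vector bundles carry a semistable Higgs field. The proof of the dimension formula embeds a Higgs bundle in a rational canonical form and counts parameters for the torsion cokernel.
\end{abstract}

\maketitle
\tableofcontents

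\section{Introduction}

Fix a finite extension $E$ of $\mathbf{Q}_p$ and a complete algebraically closed nonarchimedean field $F$ over the residue field of $E$. Let $X=X_F$ be the associated Fargues--Fontaine curve \cite{FF}, and fix an integer $d\geq 1$. A \emph{Higgs bundle} on $X$ is a vector bundle $\cE$ together with a map $\phi:\cE\to\cE(d)$. The \emph{Hitchin map} sends a Higgs bundle of rank $n$ to its characteristic polynomial
\[
a=y^n+a_1y^{n-1}+\dots+a_n,\qquad a_i\in H^0(X,\cO(id)).
\]
By a \emph{monic polynomial} we always mean an expression of this shape.

On a smooth projective curve over a field, all fibres of the Hitchin map \cite{Hit} have the same dimension. For the canonical twist this rests on Laumon's theorem on the nilpotent cone \cite{Lau}, extended to reductive groups by Faltings \cite{Fal} and Ginzburg \cite{Gin}. For twists of larger degree the nilpotent cone was treated by Chaudouard and Laumon \cite{CL}. In each case the other fibres are reached by contracting them onto the nilpotent cone and using the upper semicontinuity of fibre dimension.

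Higgs bundles on $X$ are the subject of a recent preprint of Fong \cite{Fon}. To our knowledge, the dimension of the Hitchin fibres has not been determined in this setting. The classical argument does not carry over. The spaces of sections of bundles on $X$ are Banach--Colmez spaces \cite{Col}, which are diamonds and not schemes of finite type, and we know of no semicontinuity theorem for maps between them. In this paper we compute the dimension of every fibre directly.

\subsection{Statement of results}

For a vector bundle $\cV$ on $X$, let $h(\cV)=\deg\cV^{\geq0}$ be the degree of its part of nonnegative slope. The sections of $\cV$ form a diamond $\cH^0(\cV)$ of dimension $h(\cV)$, and the automorphism group of a bundle $\cE$ has dimension $h(\cEnd\,\cE)$ \cite[\S3.3]{BFH}.

The \emph{type} of a Higgs bundle of rank $n$ is the sequence $\ff=(f_1\mid f_2\mid\dots\mid f_m)$ of invariant factors of $\phi$ at the generic point of the curve. Their product is the characteristic polynomial. Conversely, we call any such sequence of monic polynomials of total degree $n$ a type of rank $n$. The corresponding conjugacy class in $\mathfrak{gl}_n$ has dimension
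\[
o(\ff)=n^2-\sum_{i,j}\min(\deg f_i,\deg f_j).
\]
Let $Z(\cE,\ff)\subset|\cH^0(\cEnd(\cE)(d))|$ be the set of points whose rank one generalization is a Higgs field of type $\ff$. In the stack of Higgs bundles, the stratum with underlying bundle $\cE$ is the quotient of $\cH^0(\cEnd(\cE)(d))$ by the automorphisms of $\cE$. We therefore define the dimension of the locus $\Higgs^e_\ff$ of Higgs bundles of degree $e$ and type $\ff$ by
\[
\dim\Higgs^e_\ff=\sup_{\cE}\ \bigl(\dim Z(\cE,\ff)-h(\cEnd\,\cE)\bigr),
\]
where $\cE$ runs over the bundles of rank $n$ and degree $e$, and $\dim Z$ is the Krull dimension. Prescribing only the characteristic polynomial $a$, we define $Z(\cE,a)$ and the dimension of the Hitchin fibre $\Higgs^e_a$ in the same way.

\begin{thm}\label{main}
For every type $\ff$ and every integer $e$, we have
\[
\dim\Higgs^e_\ff=\frac d2\,o(\ff).
\]
\end{thm}

A Hitchin fibre contains only finitely many types (Lemma \ref{factors}). The number $o(\ff)$ is even, and it takes its maximal value $n^2-n$ only for the \emph{regular} type $\ff=(a)$. This gives the following.

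\begin{cor}\label{fibres}
For every monic polynomial $a$ of degree $n$ and every integer $e$, the fibre $\Higgs^e_a$ has dimension $dn(n-1)/2$. The Higgs bundles of non-regular type form a locus of dimension at most $dn(n-1)/2-d$ in it.
\end{cor}

The polynomial $a$ may be reducible or have repeated factors. For $a=y^n$, Theorem \ref{main} gives the dimension of each Jordan stratum of the nilpotent cone. We do not prove that the fibres have \emph{pure} dimension, and we do not treat groups other than $\mathrm{GL}_n$.

Corollary \ref{fibres} also yields an existence theorem. The Hitchin base $\mathbf A=\cH^0(\bigoplus_{i=1}^n\cO(id))$ has dimension $dn(n+1)/2$. Call a rank one point of $\mathbf A$ \emph{generic} if its closure has this dimension. Such points are dense, since $\mathbf A$ is equidimensional. For a bundle $\cE$ with Harder--Narasimhan (HN) slopes $\lambda_1\geq\dots\geq\lambda_n$, repeated according to rank, put
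\[
c(\cE)=\sum_{i<j}\min(\lambda_i-\lambda_j,\,d).
\]

\begin{cor}\label{generic}
In the Hitchin fibre over a generic point of $\mathbf A$, the stratum with underlying bundle $\cE$ has dimension at most $dn(n-1)/2-c(\cE)$. If $\cE$ is semistable, the image of $\cH^0(\cEnd(\cE)(d))\to\mathbf A$ contains every generic point.
\end{cor}

Our last result identifies the bundles that underlie semistable Higgs bundles. As usual, (semi)stability of $(\cE,\phi)$ is tested on the $\phi$-invariant subbundles.

\begin{thm}\label{gaps}
For a vector bundle $\cE$ on $X$, the following are equivalent.
\begin{enumerate}
\item Any two consecutive HN slopes of $\cE$ differ by at most $d$.
\item $\cE$ carries a Higgs field whose characteristic polynomial is irreducible over the function field of $X$.
\item $\cE$ carries a stable Higgs field.
\item $\cE$ carries a semistable Higgs field.
\end{enumerate}
\end{thm}

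The implication (4)$\Rightarrow$(1) is the argument used by Nitsure \cite{Nit} on projective curves. The content of the theorem is the converse.

\subsection{The strategy of the proof}

We measure a section by the residual transcendence degree of its smallest field of definition (\S\ref{fields}). This number is additive in towers, so we can count parameters without constructing the intermediate moduli spaces. Theorem \ref{main} is then proved in two steps.

\medskip
\noindent\textbf{Step (1).} For the upper bound, we embed a Higgs bundle $\cE$ of type $\ff$ in a twist $\cG$ of the rational canonical form of that type. The cokernel $\cT$ is a torsion Higgs sheaf. Each point of its support contributes one parameter, and the equation of the spectral curve removes one. As a result, the isomorphism class of $\cT$ contributes nothing to the count. It remains to compare the maps $\cG\to\cT$ with the maps $\cE\to\cG$, which we do by duality.

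Embedding a sheaf in a fixed one is how Altman, Iarrobino and Kleiman \cite{AIK} study compactified Jacobians of integral curves. The count for $\cT$ parallels the dimension count for commuting nilpotent matrices in \cite{Bar}.

\medskip
\noindent\textbf{Step (2).} For the lower bound, we first treat the types $(f,\dots,f)$ with $f$ irreducible, by modifying the rational canonical form at many generic points of the spectral curve. Block triangular Higgs fields then give the general case.

\medskip
These steps occupy \S\ref{upper} and \S\ref{lower}. Theorem \ref{gaps} is proved in \S\ref{stable}.

\section{Bundles, sections, and dimensions}

\subsection{Recollections on the curve}

We use the following facts from \cite{FF}. The curve $X$ is a Dedekind scheme with $H^0(X,\cO)=E$. Its closed points are the zeros of the nonzero sections $t\in H^0(X,\cO(1))$, and a point determines $t$ up to $E^\times$. The residue field of a closed point is a complete algebraically closed extension of $E$ with tilt $F$. Every vector bundle is a direct sum of stable bundles $\cO(\lambda)$, and is thus determined by its HN polygon. Tensor products of semistable bundles are semistable. We have $H^0(\cO(\lambda))\neq0$ exactly when $\lambda\geq0$, and in that case $H^1(\cO(\lambda))=0$.

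\begin{lemma}\label{gg}
A bundle $\cV$ with nonnegative slopes is generated by its global sections at all but finitely many points.
\end{lemma}

\begin{proof}
Let $\cV'$ be the saturation of the subsheaf generated by the global sections. It has no quotient of negative slope, so $H^1(\cV')=0$. Hence $H^0(\cV/\cV')=0$. As $\cV/\cV'$ has nonnegative slopes, it is zero.
\end{proof}

From now on, all extensions of $F$ and all their subfields are understood to be complete and algebraically closed. For an extension $F'/F$, pullback along the flat map $X_{F'}\to X_F$ preserves HN polygons and lengths of torsion sheaves. We omit it from the notation. Every vector bundle on $X_{F'}$ is isomorphic to the pullback of one on $X_F$.

\subsection{Fields of definition}\label{fields}

Write $\td(F'/F)$ for the transcendence degree of the extension of residue fields. For a torsion coherent sheaf $\cV$, put $h(\cV)=\len\cV$.

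\begin{lemma}\label{def}
Let $\cV$ be a vector bundle or a torsion coherent sheaf on $X_F$, and let $s\in H^0(X_{F'},\cV)$. There is a smallest field $F\subset F(s)\subset F'$ over which $s$ is defined, and
\[
\td(F(s)/F)\leq h(\cV).
\]
Equality holds for some $F'$ and $s$. If $\cV$ is a vector bundle, $\td(F(s)/F)$ is the dimension of the closure of the point of $|\cH^0(\cV)|$ defined by $s$.
\end{lemma}

\begin{proof}
Suppose first that $\cV$ is a vector bundle. By \cite[Proposition 3.3.2]{BFH}, $S=\cH^0(\cV)$ is a partially proper, locally spatial diamond over $\Spd F$, equidimensional of dimension $h(\cV)$. The image of $s:\Spd F'\to S$ is a rank one point $z$. Choose a quasi-pro-\'etale map $\Spd L\to S$ with image $z$ and with $L$ algebraically closed. By \cite[Lemma 3.2.2]{BFH}, the closure of $z$ has dimension $\td(L/F)$.

The space $\Spd L\times_S\Spd F'$ is nonempty and pro-\'etale over $\Spd F'$. It is therefore locally the product of $\Spd F'$ with a profinite set \cite[\S7]{Sch}, and so it has a section. This gives an embedding $j:L\to F'$ such that $s$ is defined over $j(L)$. Suppose that $s$ is defined over $F_1\subset F'$. The same description of $\Spd L\times_S\Spd F_1$ shows that our section comes from $F_1$, so $j(L)\subset F_1$. Thus $F(s)=j(L)$ has the required properties. For equality, take a rank one point whose closure has dimension $\dim S$.

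A torsion sheaf is a direct sum of sheaves $\cO(kx)/\cO$. Over any extension of $F$, the map $H^0(\cO(kx))\to H^0(\cO(kx)/\cO)$ is surjective with kernel $E$. Hence a section and any of its lifts have the same fields of definition, and we are reduced to the first case.
\end{proof}

\begin{defn}
A section $s$ is \emph{generic} over $F$ if $\td(F(s)/F)=h(\cV)$.
\end{defn}

The next lemma says that a polynomial condition on the value of a section at a point costs at least one parameter.

\begin{lemma}\label{equations}
Let $0\to\cV'\to\cV\to\bigoplus_{i=1}^kW_i\to0$ be an exact sequence on $X_F$, where $W_i$ is a vector space over the residue field $C_i$ of a closed point $x_i$, and the $x_i$ are distinct. Assume either that $\cV$ is torsion, or that $\cV$ is a vector bundle and $\cV'$ has nonnegative slopes. Let $s\in H^0(X_{F'},\cV)$, and suppose that its image in each $W_i$ satisfies a nonzero polynomial equation with coefficients in $C_i$. Then
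\[
\td(F(s)/F)\leq h(\cV)-k.
\]
\end{lemma}

\begin{proof}
Let $C_1'$ be the residue field of $X_{F'}$ at $x_1$. The coordinates of the image of $s$ in $W_1\otimes C_1'$ generate a field of transcendence degree at most $\dim W_1-1$ over $C_1$. Take its completed algebraic closure in $C_1'$ and tilt. Since tilting preserves residue fields, we obtain a subfield of $F'$, with $\td\leq\dim W_1-1$ over $F$, over which this image is defined.

Repeating this at $x_2,\dots,x_k$, we find $F_1\subset F'$ with $\td(F_1/F)\leq\sum_i\dim W_i-k$ over which the image of $s$ in $\bigoplus W_i$ is defined. As $H^1(X_{F_1},\cV')=0$, this image lifts to a section $s_1$ of $\cV$ over $F_1$. Now $s-s_1$ is a section of $\cV'$, so it is defined over a field with $\td\leq h(\cV')$ over $F_1$. Finally, $h(\cV)=h(\cV')+\sum_i\dim W_i$.
\end{proof}

\subsection{Types and rational canonical forms}

\begin{lemma}\label{factors}
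Let $a$ be a monic polynomial over $F$. Every monic factor of $a$ over the function field of $X_{F'}$ is a monic polynomial defined over $F$.
\end{lemma}

\begin{proof}
Since $X_{F'}$ is normal, each coefficient $b$ of the factor is a global section of some $\cO(j)$ with $j\geq0$. Choose $j$ distinct closed points $x_i$ of $X_F$, cut out by sections $t_i$. Their residue fields $C_i$ are algebraically closed, so $b(x_i)\in C_i$. Over $F$, as over $F'$, evaluation of $H^0(\cO(j))$ at these points is surjective with kernel $E\cdot t_1\cdots t_j$. Hence $b$ is defined over $F$.
\end{proof}

Thus only finitely many types occur in a Hitchin fibre, they are all defined over $F$, and irreducible polynomials stay irreducible over extensions of $F$. By Lemma \ref{def},
\begin{equation}\label{dimZ}
\dim Z(\cE,\ff)=\sup_\phi\ \td(F(\phi)/F),
\end{equation}
where $\phi$ runs over the Higgs fields of type $\ff$ on $\cE$ over all extensions of $F$.

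For a monic polynomial $f$ of degree $r$, let
\[
\cC_f=\cO\oplus\cO(-d)\oplus\dots\oplus\cO(-(r-1)d),
\]
with the companion matrix of $f$ as Higgs field. Locally this is $\cO[y]/(f)$ with multiplication by $y$. The \emph{rational canonical form} of type $\ff$ is $\cC_\ff=\bigoplus_i\cC_{f_i}$.

Let $\cA$ be a Higgs bundle and $\cB$ a coherent sheaf with a Higgs field. We write $\cK(\cA,\cB)$ and $\cQ(\cA,\cB)$ for the kernel and cokernel of
\[
\partial:\cHom(\cA,\cB)\longrightarrow\cHom(\cA,\cB)(d),\qquad u\longmapsto\phi_\cB u-u\phi_\cA.
\]
The sections of $\cK(\cA,\cB)$ are the maps of Higgs sheaves. Both sheaves commute with extension of $F$.

\section{Step one: the upper bound}\label{upper}

\subsection{A degree inequality}

\begin{lemma}\label{duality}
If $\cA$ and $\cB$ are Higgs bundles of type $\ff$, then
\[
\len\cQ(\cA,\cB)_{\mathrm{tors}}=d\,o(\ff)+\deg\cK(\cA,\cB)+\deg\cK(\cB,\cA).
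\]
\end{lemma}

\begin{proof}
By additivity of degrees, $\deg\cQ(\cA,\cB)=\deg\cK(\cA,\cB)+dn^2$. Under the trace pairing, the transpose of $\partial$ is the corresponding map for $(\cB,\cA)$, up to a sign and a twist. Hence
\[
\cQ(\cA,\cB)^\vee\cong\cK(\cB,\cA)(-d).
\]
This bundle has rank $n^2-o(\ff)$. The torsion-free quotient of $\cQ(\cA,\cB)$ therefore has degree $d(n^2-o(\ff))-\deg\cK(\cB,\cA)$. Subtracting gives the formula.
\end{proof}

\begin{prop}\label{inequality}
Let $\cG=\cC_\ff(N)$ for some integer $N$, and let $0\to\cE\to\cG\to\cT\to0$ be an exact sequence of Higgs sheaves with $\cT$ torsion. Then
\[
\len\cK(\cG,\cT)\leq\deg\cK(\cE,\cG)+\frac d2\,o(\ff).
\]
\end{prop}

\begin{proof}
At a closed point $x$ with residue field $C$, the fibre of $\cG$ is $\bigoplus_iC[y]/(f_i(x))$, and the polynomials $f_i(x)$ still divide one another. The endomorphism algebra of this module has dimension $\sum_{i,j}\min(\deg f_i,\deg f_j)$, independently of $x$. So $\partial$ has constant rank on $\cEnd\,\cG$, and $\cQ(\cG,\cG)$ is torsion-free. Lemma \ref{duality} now gives
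\[
\deg\cK(\cG,\cG)=-\frac d2\,o(\ff).
\]
By the snake lemma there is an exact sequence
\[
0\to\cK(\cG,\cE)\to\cK(\cG,\cG)\to\cK(\cG,\cT)\to\cQ(\cG,\cE),
\]
and the image of the last map is torsion. Hence
\[
\len\cK(\cG,\cT)\leq-\frac d2\,o(\ff)-\deg\cK(\cG,\cE)+\len\cQ(\cG,\cE)_{\mathrm{tors}}.
\]
We conclude by applying Lemma \ref{duality} to the last term.
\end{proof}

\subsection{Counting parameters}

\begin{thm}\label{upperbound}
Let $\cE$ be a vector bundle on $X_F$, and let $\ff$ be a type over $F$. Every Higgs field $\phi$ of type $\ff$ on $\cE$, over any extension of $F$, satisfies
\[
\td(F(\phi)/F)\leq h(\cEnd\,\cE)+\frac d2\,o(\ff).
\]
\end{thm}

\begin{proof}
We adjoin some generic data to $\phi$, and then generate the resulting field in a different order.

\smallskip
\emph{The first tower.} Put $F_1=F(\phi)$. Take $\cG=\cC_\ff(N)$ with $N$ so large that all slopes of the bundle $\cK(\cE,\cG)$ on $X_{F_1}$ are at least $1$. Let $\iota$ be a section of this bundle which is generic over $F_1$, and put $F_2=F_1(\iota)$.

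Since $\cE$ and $\cG$ have the same type, the generic fibre of $\cK(\cE,\cG)$ contains an isomorphism. The determinant is thus a nonzero polynomial on the fibre of $\cK(\cE,\cG)$ at some closed point. By Lemma \ref{equations} it does not vanish on $\iota$. So we have an exact sequence of Higgs sheaves on $X_{F_2}$,
\[
0\to\cE\xrightarrow{\ \iota\ }\cG\xrightarrow{\ q\ }\cT\to0,
\]
with $\cT$ torsion.

Let $x_1,\dots,x_k$ be the points of the support of $\cT$, cut out by sections $t_1,\dots,t_k$ of $\cO(1)$. Put $F_0=F(t_1,\dots,t_k)\subset F_2$, so that $\td(F_0/F)\leq k$. By the structure of torsion modules over a discrete valuation ring, there is a torsion sheaf $\cT_0$ on $X_{F_0}$ which becomes isomorphic to $\cT$ over $F_2$. Put $b=\len\cEnd\,\cT_0$.

Let $\alpha$ be a section of $\cHom(\cT,\cT_0)$ which is generic over $F_2$, and put $F_3=F_2(\alpha)$. For each $i$, the determinant is a nonzero polynomial on the image of $\cHom(\cT,\cT_0)$ in the space of maps between the fibres at $x_i$. By Lemma \ref{equations} and Nakayama's lemma, $\alpha$ is surjective, hence an isomorphism. By construction,
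\begin{equation}\label{tower1}
\td(F_3/F)=\td(F(\phi)/F)+\deg\cK(\cE,\cG)+b.
\end{equation}

\smallskip
\emph{The second tower.} Let $\psi=\alpha\phi_\cT\alpha^{-1}$. It is a section over $F_3$ of $\cEnd(\cT_0)(d)$, which is a sheaf of length $b$ on $X_{F_0}$. Put $F_4=F_0(\psi)$.

Let $U_i$ be the last nonzero term of the $t_i$-adic filtration of the stalk of $\cT_0$ at $x_i$. It is a vector space over the residue field, and restriction $\cEnd\,\cT_0\to\End U_i$ is surjective. Let $a=f_1\cdots f_m$. Since $\cT$ is a quotient of $\cG$, we have $a(\psi)=0$. So $\psi|_{U_i}$ is killed by the monic polynomial $a(x_i)$. This is a nontrivial polynomial condition, with coefficients in the residue field of $X_{F_0}$ at $x_i$. Lemma \ref{equations} gives $\td(F_4/F_0)\leq b-k$, and hence
\[
\td(F_4/F)\leq b.
\]

Next, $\alpha q$ is a section of the torsion sheaf $\cK(\cG,(\cT_0,\psi))$ on $X_{F_4}$. The field $F_5=F_4(\alpha q)$ therefore satisfies
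\[
\td(F_5/F_4)\leq\len\cK(\cG,\cT).
\]
The kernel of $\alpha q$ is a bundle on $X_{F_5}$ with the same HN polygon as $\cE$. Identify it with $\cE$ over $F_5$. Then $\iota$ becomes a section of $\cEnd\,\cE$, so it is defined over a field $F_5\subset F_6\subset F_3$ with $\td(F_6/F_5)\leq h(\cEnd\,\cE)$. Altogether,
\begin{equation}\label{tower2}
\td(F_6/F)\leq b+\len\cK(\cG,\cT)+h(\cEnd\,\cE).
\end{equation}

\smallskip
\emph{Comparison.} The maps $\iota$ and $\alpha q$ are defined over $F_6$. So is $\phi$, being the restriction of $\phi_\cG$ along $\iota$. So is $\alpha$, being the map induced by $\alpha q$ on the cokernel of $\iota$. By minimality of the fields of definition, $F_6$ contains $F_1$, then $F_2$, and then $F_3$. Thus $F_6=F_3$, and \eqref{tower1} and \eqref{tower2} give
\[
\td(F(\phi)/F)\leq h(\cEnd\,\cE)+\len\cK(\cG,\cT)-\deg\cK(\cE,\cG).
\]
The theorem now follows from Proposition \ref{inequality}.
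\end{proof}

\section{Step two: the lower bound}\label{lower}

Call a Higgs bundle $(\cE,\phi)$ over an extension of $F$ \emph{maximal over $F$} if its type is defined over $F$ and equality holds in Theorem \ref{upperbound}. This property is preserved by twisting with $\cO(1)$. In view of \eqref{dimZ}, it remains to find maximal Higgs bundles of every type and degree.

\subsection{Irreducible minimal polynomial}

\begin{prop}\label{isotypic}
Let $f$ be an irreducible monic polynomial of degree $r$, and let $\ff=(f,\dots,f)$ with $m$ entries. There are maximal Higgs bundles of type $\ff$ in every degree.
\end{prop}

\begin{proof}
Here $o(\ff)=m^2r(r-1)$. Let $\cG=\cC_f^{\oplus m}$. We construct fields $F=F_0\subset F_1\subset\cdots$ and Higgs subsheaves $\cG=\cE_0\supset\cE_1\supset\cdots$, with $\cE_j$ defined over $F_j$ and of colength $j$. Let $\cP_j$ denote the part of positive slope of $\cE_j((r-1)d)$.

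Given $\cE_{j-1}$, choose a section $t_j$ of $\cO(1)$ which is generic over $F_{j-1}$. Its zero $x_j$ does not come from a closed point of $X_{F_{j-1}}$. Hence $\cE_{j-1}=\cG$ near $x_j$, and $f(x_j)$ has distinct roots. The dual of the fibre of $\cG$ at $x_j$ is then a sum of $r$ eigenspaces of dimension $m$. Choose a basis $w_0,\dots,w_{m-1}$ of one of them over $F_{j-1}(t_j)$. If $\cP_{j-1}\neq0$, make this choice so that $w_0$ is nonzero on the fibre of $\cP_{j-1}$.

Let $\gamma=(\gamma_1,\dots,\gamma_{m-1})$ be a generic section of the sum of $m-1$ copies of the residue field at $x_j$. Put
\[
F_j=F_{j-1}(t_j)(\gamma),\qquad w=w_0+\sum_i\gamma_iw_i,\qquad\cE_j=\ker\bigl(w|_{\cE_{j-1}}\bigr).
\]
Then $\td(F_j/F_{j-1})=m$. If $\cP_{j-1}\neq0$, then $w$ is nonzero on it by Lemma \ref{equations}, so $\cP_j$ is a proper subsheaf of $\cP_{j-1}$. Every nonzero quotient of $\cP_{j-1}$ has positive degree, so $\deg\cP_j<\deg\cP_{j-1}$. It follows that $\cP_\ell=0$ for all large $\ell$. Fix such an $\ell$.

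Choose a bundle $\cE$ on $X_F$ and an isomorphism $\beta:\cE\to\cE_\ell$ over $F_\ell$. Let $\nu$ be a section of $(\cEnd\,\cE)^{>0}$ which is generic over $F_\ell$. It is nilpotent, so $\iota=\beta(1+\nu)$ is an injection $\cE\to\cG$ with image $\cE_\ell$. Regard $\iota$ as a section of $\cHom(\cE,\cG)$.

The cokernel of $\iota$ determines the points $x_j$ and the hyperplanes chosen at them. By induction on $j$, the field $F(\iota)$ contains each $F_j$, and then $\nu$ is defined over it as well. So $F(\iota)=F_\ell(\nu)$, and
\begin{equation}\label{tdiota}
\td(F(\iota)/F)=m\ell+h(\cEnd\,\cE).
\end{equation}

Let $\phi$ be the Higgs field on $\cE$ induced by $\iota$. It is defined over $F(\iota)$ and satisfies $f(\phi)=0$. The coefficient of $y^{r-1}$ identifies $\cO[y]/(f)$ with its own $\cO$-dual. Hence composition with the last projection $\cC_f\to\cO(-(r-1)d)$ gives an isomorphism
\[
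\cK(\cE,\cG)\cong\bigl(\cE^\vee(-(r-1)d)\bigr)^{\oplus m}.
\]
This bundle has nonnegative slopes, because $\cP_\ell=0$. Since $\deg\cE=-\ell-mdr(r-1)/2$, its degree is $m\ell-\frac d2o(\ff)$. As $\iota$ is a section of it, Lemma \ref{def} gives
\[
\td(F(\iota)/F(\phi))\leq m\ell-\frac d2\,o(\ff).
\]
Together with \eqref{tdiota} and Theorem \ref{upperbound}, this shows that $(\cE,\phi)$ is maximal. Varying $\ell$ and twisting gives every degree.
\end{proof}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorem \ref{main}]
For each irreducible factor $g$ of $a=f_1\cdots f_m$, the exponents of $g$ in the $f_i$ form a partition. Let $\mu(g)$ be its transpose. List the pairs consisting of a factor $g$ and a part of $\mu(g)$ as $(g_1,m_1),\dots,(g_s,m_s)$, so that the parts belonging to each $g$ appear in decreasing order. Put $n_j=m_j\deg g_j$, and let $\ff_j=(g_j,\dots,g_j)$ with $m_j$ entries. A matrix of type $\ff$ has a centralizer of dimension $\sum_jm_j^2\deg g_j$, so
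\begin{equation}\label{orbit}
o(\ff)=\sum_jo(\ff_j)+2\sum_{i<j}n_in_j.
\end{equation}

By Proposition \ref{isotypic} and Lemma \ref{factors}, we can choose successively Higgs bundles $(\cE_j,\phi_j)$ of type $\ff_j$, each maximal over $F(\phi_1,\dots,\phi_{j-1})$. After twisting, we may assume that every slope of $\cE_i$ exceeds every slope of $\cE_j$ whenever $i<j$. Put
\[
\cE=\bigoplus_j\cE_j,\qquad\cN=\bigoplus_{i<j}\cHom(\cE_j,\cE_i).
\]
We may also assume that $\deg\cE=e$. Indeed, $\cE_1$ can be chosen of any degree, the twists can be taken by multiples of $n$, and we can finally twist $\cE$ as a whole.

Let $\nu$ be a section of $\cN(d)$ which is generic over $F(\phi_1,\dots,\phi_s)$, and let $\phi=\bigoplus_j\phi_j+\nu$. Since $\cN$ has positive slopes,
\[
h(\cEnd\,\cE)=\sum_jh(\cEnd\,\cE_j)+\deg\cN,\qquad h(\cN(d))=\deg\cN+d\sum_{i<j}n_in_j.
\]
Combining this with \eqref{orbit}, we get
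\begin{equation}\label{triangular}
\td(F(\phi)/F)=h(\cEnd\,\cE)+\frac d2\,o(\ff).
\end{equation}

It remains to see that $\phi$ has type $\ff$. Its characteristic polynomial is $a$. Let $\ff'$ be its type, with partitions $\mu'(g)$. The $g$-primary part of the generic fibre has a filtration whose graded pieces are killed by $g(\phi)$, with multiplicities the parts of $\mu(g)$ in decreasing order. The $i$th step of this filtration lies in $\ker g(\phi)^i$. Hence $\mu'(g)$ dominates $\mu(g)$.

The sum of the squares of the parts is strictly increasing for the dominance order, so $o(\ff')\leq o(\ff)$, with equality only if $\ff'=\ff$. On the other hand, \eqref{triangular} and Theorem \ref{upperbound} give $o(\ff')\geq o(\ff)$. So $(\cE,\phi)$ is maximal of type $\ff$ and degree $e$. With \eqref{dimZ} and Theorem \ref{upperbound}, this completes the proof.
\end{proof}

\subsection{Generic fibres}

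\begin{proof}[Proof of Corollary \ref{generic}]
By Lemma \ref{def}, a generic point of $\mathbf A$ is given by a monic polynomial $a$ with $\td(F(a)/F)=dn(n+1)/2$. We consider its Hitchin fibre over the base field $F(a)$. The slopes of $\cEnd\,\cE$ are the differences $\lambda_i-\lambda_j$, so
\[
h(\cEnd(\cE)(d))-h(\cEnd\,\cE)=dn^2-c(\cE).
\]
If $\phi$ is a Higgs field on $\cE$ with characteristic polynomial $a$, then $F(a)\subset F(\phi)$. Lemma \ref{def} gives
\[
\td(F(\phi)/F(a))-h(\cEnd\,\cE)\leq dn^2-c(\cE)-\frac{dn(n+1)}2=\frac{dn(n-1)}2-c(\cE).
\]
This is the first assertion. By Corollary \ref{fibres}, in each degree some stratum of the fibre has dimension $dn(n-1)/2$. Its underlying bundle has $c(\cE)=0$, so it is the unique semistable bundle of that rank and degree.
\end{proof}

\section{Bundles with a semistable Higgs field}\label{stable}

\subsection{A lemma in linear algebra}

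\begin{lemma}\label{cycle}
Let $W=W_1\oplus\dots\oplus W_m$ be a vector space of dimension $n$, with all $W_i\neq0$, and let $\mathfrak p=\bigoplus_{i\leq j}\mathrm{Hom}(W_j,W_i)$. Let $\psi$ be a sum of nonzero maps $W_i\to W_{i+1}$, one for each $1\leq i<m$. Then there are $u,u_0\in\mathfrak p$ such that $J=\psi+u$ is nilpotent and $\tr(J^{n-1}u_0)=1$.
\end{lemma}

\begin{proof}
The graded Jordan form of $\psi$ gives a homogeneous basis of $W$ divided into strings. A string $I$ has one vector in each of $W_{\alpha(I)},\dots,W_{\beta(I)}$, and $\psi$ sends each vector to the next one and kills the last. By hypothesis, for every $i<m$ some string meets both $W_i$ and $W_{i+1}$.

We order the strings as follows. Begin with a string $I_1$ with $\alpha(I_1)=1$. As long as $\beta(I_j)<m$, let $I_{j+1}$ be a string meeting both $W_{\beta(I_j)}$ and $W_{\beta(I_j)+1}$. Once $\beta(I_j)=m$, list the remaining strings in decreasing order of $\alpha$. Then $\alpha(I_{j+1})\leq\beta(I_j)$ for all $j$.

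Let $u$ send the last vector of each $I_j$ to the first vector of $I_{j+1}$, and kill the other basis vectors. Then $u\in\mathfrak p$, and $J=\psi+u$ is a single Jordan block. Let $u_0$ send the last vector of the last string to the first vector of $I_1$, and kill the other basis vectors. Then $u_0\in\mathfrak p$ and $\tr(J^{n-1}u_0)=1$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{gaps}]
A Higgs field with irreducible characteristic polynomial has no proper nonzero invariant subbundle, so (2)$\Rightarrow$(3)$\Rightarrow$(4). Write $\cE=\cE_1\oplus\dots\oplus\cE_m$, with the $\cE_i$ semistable of strictly decreasing slopes. If $\mu(\cE_i)-\mu(\cE_{i+1})>d$, then every Higgs field preserves the destabilizing subbundle $\cE_1\oplus\dots\oplus\cE_i$. So (4)$\Rightarrow$(1).

Assume (1). Choose nonzero maps $\psi_i:\cE_i\to\cE_{i+1}(d)$, and let $\psi$ be their sum. Let
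\[
\cP=\bigoplus_{i\leq j}\cHom(\cE_j,\cE_i).
\]
The bundle $\cP(d-1)$ has nonnegative slopes. By Lemma \ref{gg} there is a closed point $x$, cut out by $t\in H^0(\cO(1))$, at which $\cP(d-1)$ is generated by global sections and no $\psi_i$ vanishes. Trivialize $\cO(1)$ near $x$, and apply Lemma \ref{cycle} to the fibre of $\cE$ at $x$.

Since $H^1(\cP(d-1))=0$, the element $u$ lifts to a section $\tilde u$ of $\cP(d)$. The Higgs field $\phi=\psi+\tilde u$ has value $J$ at $x$. As the sections of $\cP(d-1)$ span $\mathfrak p$, one of them, say $\sigma$, satisfies $\tr(J^{n-1}\sigma(x))\neq0$. The adjugate of $J$ is $\pm J^{n-1}$, so
\[
\det(\phi+t\sigma)\equiv\det\phi\pm t\,\tr(J^{n-1}\sigma(x))\pmod{t^2}.
\]
Thus the determinant of at least one of $\phi$ and $\phi+t\sigma$ has a simple zero at $x$. Both fields are nilpotent at $x$. The characteristic polynomial of that field is therefore an Eisenstein polynomial over the local ring $\cO_{X,x}$, and (2) follows.
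\end{proof}

\end{document}
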